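\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,geometry}

\newcommand{\zn}{\mathbb{Z}_n}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{defi}{Definition}

\title{The probability that a circular automaton fails to synchronize}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic probability that a uniformly random circular automaton $\A_n$ of order $n$ is not synchronizing. If $p$ is the least prime factor of $n$, then
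$$
\prob{\A_n \text{ does not synchronize}}=\sum_{d\mid n,\ d>1}\frac{d!}{d^{n}}+O\left((ep)^{-n}e^{o(n)}\right).
$$
This is asymptotic to $2^{1-n}$ for even $n$ and to $n!/n^n$ for odd $n$. It proves, in sharp form, a conjecture of Aistleitner, D'Angeli, Gutierrez, Rodaro and Rosenmann, who had obtained the bound $O(1/n)$. The proof attaches to a non-synchronizing automaton a graph and the linear span of its maximum cliques; the dimension of this span controls both the number of such graphs and the number of their endomorphisms. We also obtain an expansion for every transitive permutation group and any number of random letters, and an exponential bound when the cycle is replaced by several long cycles.
\end{abstract}

\section{Introduction}

An \textit{automaton} $\A=(Q,L)$ of \textit{order} $n$ consists of a set $Q$ of $n$ \textit{states} and a finite set $L$ of mappings $Q\to Q$, called \textit{letters}. A \textit{word} is a finite sequence of letters, and it acts on $Q$ by composition. The \textit{rank} of a word is the size of its image. We say that $\A$ \textit{synchronizes} if some word has rank one; such a word is a \textit{reset word}. The automaton is \textit{circular} if one of its letters is an $n$-cycle.

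Failure to synchronize can always be certified by a graph. All our graphs are simple. An \textit{endomorphism} of a graph $\Gamma$ is a mapping of the vertex set to itself that sends edges to edges, and $\End(\Gamma)$ is the set of endomorphisms. An \textit{$r$-clique} is a set of $r$ pairwise adjacent vertices, and an \textit{$r$-coloring} is a proper coloring with the colors $1,\dots,r$. We use the following form of a criterion of Cameron \cite{Cam13}.

\begin{claim}\label{claim:graph}
$\A=(Q,L)$ does not synchronize if and only if there are an integer $r\ge2$ and a graph $\Gamma$ on $Q$ such that $\Gamma$ has an $r$-clique and an $r$-coloring, every edge lies in an $r$-clique, and $L\subseteq\End(\Gamma)$.
\end{claim}
\begin{proof}
If $\Gamma$ exists, no word identifies the two ends of an edge. Conversely, let $r\ge2$ be the least rank of a word. Join two distinct states if they lie together in the image of a word of rank $r$. By minimality, each letter maps such an image bijectively onto an image of the same kind, so the letters are endomorphisms. A word of rank $r$ is an endomorphism with $r$ values, and so it gives an $r$-coloring.
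\end{proof}

Much of the interest in synchronization comes from the \v{C}ern\'y conjecture, which asserts that a synchronizing automaton of order $n$ has a reset word of length at most $(n-1)^2$; see \cite{Vol22,Szy26} for surveys. \v{C}ern\'y's automata attaining this length are circular, and Dubuc \cite{Dub98} proved the conjecture for all circular automata. For random automata, the results closest to ours are the following.
\begin{itemize}
\item Berlinkov \cite{Ber16} showed that two independent uniform mappings fail to synchronize with probability $\Theta(1/n)$.
\item In the same model, there is with high probability a reset word of length $O(n\log^3n)$ by Nicaud \cite{Nic19}, and even one of length $O(\sqrt n\log n)$ by Chapuy and Perarnau \cite{CP22}.
\item Aistleitner, D'Angeli, Gutierrez, Rodaro and Rosenmann \cite{ADGRR} showed that an $n$-cycle and one uniform mapping fail to synchronize with probability $O(1/n)$. They conjectured that this probability is $O(\alpha^n)$ for some $\alpha<1$.
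\end{itemize}

We prove this conjecture with the optimal value $\alpha=1/2$, and we find the asymptotics of the failure probability for all $n$. Our starting point is the plan, proposed by Cameron \cite{Cam13} for two random mappings, of summing over the graphs in Claim~\ref{claim:graph}. He identified the counting of these graphs as a main difficulty. We show that in the presence of a transitive group the sum can be estimated with the correct exponential rate.

Section~\ref{sec:main} states the results and derives them from two lemmas. Section~\ref{sec:count} counts the partitions and graphs over which we sum. The two lemmas are proved in Sections~\ref{sec:lemma1} and~\ref{sec:lemma2}. Section~\ref{sec:cycles} treats permutations with several cycles, and Section~\ref{sec:future} lists some remaining questions.

\section{Main result}\label{sec:main}

The set of states is $\zn$, where $n\ge2$, and $p$ always denotes the least prime factor of $n$. Let $\mathbf a(x)=x+1$, let $\bb$ be a uniformly random mapping $\zn\to\zn$, and put $\A_n(\bb):=(\zn,\{\mathbf a,\bb\})$. Logarithms are natural unless a base is shown. The symbols $O$ and $o$ refer to $n\to\infty$ and are uniform in all other data, except for a parameter $\delta$ where one appears.

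For prime orders the answer is known exactly.

\begin{thm}[\cite{Per77,Pin78}]\label{thm:prime}
If $n$ is prime, then $\A_n(\bb)$ fails to synchronize if and only if $\bb$ is a permutation. This has probability $n!/n^n$.
\end{thm}

For general $n$, each divisor $d>1$ gives an obstruction. With probability $d!/d^n$ the mapping $\bb$ induces a permutation of the residues modulo $d$, and then $\A_n(\bb)$ does not synchronize. The sum of these probabilities turns out to be a very accurate approximation.

\begin{thm}[\textbf{Main result}]\label{thm:main}
As $n\to\infty$,
$$
\prob{\A_n(\bb)\text{ does not synchronize}}=\sum_{d\mid n,\ d>1}\frac{d!}{d^{n}}+O\left((ep)^{-n}e^{o(n)}\right).
$$
\end{thm}

\begin{cor}\label{cor:main}
As $n\to\infty$,
$$
\prob{\A_n(\bb)\text{ does not synchronize}}\sim
\begin{cases}
2^{1-n}, & n\text{ even},\\
n!/n^n\sim\sqrt{2\pi n}\,e^{-n}, & n\text{ odd}.
\end{cases}
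$$
In particular, the conjecture of \cite{ADGRR} holds with $\alpha=1/2$ and with no smaller $\alpha$.
\end{cor}

Our argument uses only the transitivity of the group generated by $\mathbf a$. Let $G$ be any permutation group on $\zn$, and let $\bb_1,\dots,\bb_t$ be independent uniform mappings. Write $F_t(G)$ for the probability that the automaton $(\zn,G\cup\{\bb_1,\dots,\bb_t\})$ does not synchronize. The probability in Theorem~\ref{thm:main} is $F_1(\langle\mathbf a\rangle)$.

A partition of $\zn$ is \textit{invariant} if $G$ permutes its blocks, and \textit{nontrivial} if it has more than one and fewer than $n$ blocks. Let $s_d(G)$ be the number of invariant partitions with $d$ blocks.

\begin{thm}\label{thm:trans}
Put $R=\min(ep,p^2)$. Uniformly over all transitive groups $G$ and all $t\ge1$,
$$
F_t(G)=\left(\frac{n!}{n^n}\right)^t+\sum_{\substack{q\mid n,\ q<n\\ q\text{ prime}}}s_q(G)\left(\frac{q!}{q^n}\right)^t+O\left(\left(R^{-n}e^{o(n)}\right)^t\right).
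$$
Moreover, for composite $n$ we have $F_t(G)=(n!/n^n)^t+(s_p(G)+o(1))\,(p!/p^n)^t$.
\end{thm}

\begin{remark}
For $G=\langle\mathbf a\rangle$ the invariant partitions are those into residue classes modulo the divisors of $n$, so $s_p(G)=1$. Hence, for composite $n$, there are $(1+o(1))\,p!\,(n/p)^n$ non-permutations $\bb$ for which $\A_n(\bb)$ does not synchronize, and almost all of them permute the residues modulo $p$.
\end{remark}

We now define the objects used in the proofs. Let $e_x$ be the standard basis vectors of $\mathbb R^{\zn}$, and let $\one_S$ be the indicator vector of a set $S$.

\begin{defi}
A $G$-invariant graph $\Gamma$ on $\zn$ is \textit{admissible of rank $r\ge2$} if it has an $r$-clique and an $r$-coloring, and every edge lies in an $r$-clique. Let $\K$ be the set of its $r$-cliques, and put
$$
U:=\operatorname{span}\{\one_K:K\in\K\},\qquad u:=\dim U,\qquad \theta:=u/n,\qquad P(\Gamma):=|\End(\Gamma)|/n^n .
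$$
We call $\Gamma$ \textit{reduced} if $e_x-e_y\notin U$ whenever $x\ne y$.
\end{defi}

Invariant subspaces are a classical tool in synchronization; see \cite{Pin78,Dub98,AS06}. Here they will serve for counting. For a mapping $f$, let $f_*$ be the linear map with $f_*e_x=e_{f(x)}$. An endomorphism $f$ maps each $r$-clique bijectively onto an $r$-clique, so
\begin{equation}\label{eq:inv}
f_*U\subseteq U\qquad\text{for all } f\in\End(\Gamma).
\end{equation}

A mapping \textit{respects} a partition if it sends each block into a block. For a nontrivial invariant partition $\pi$, let $\Ev_\pi$ be the event that all $\bb_i$ respect $\pi$ and the induced automaton on the blocks does not synchronize. Let $\Ev_{\rm perm}$ be the event that all $\bb_i$ are permutations. Each of these events prevents synchronization.

\begin{claim}\label{claim:three}
Let $G$ be any permutation group. If the automaton does not synchronize, then $\Ev_{\rm perm}$ holds, or some $\Ev_\pi$ holds, or all $\bb_i$ are endomorphisms of one reduced, non-complete admissible graph.
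\end{claim}
\begin{proof}
The graph $\Gamma$ from Claim~\ref{claim:graph} is admissible. If it is complete, then $\Ev_{\rm perm}$ holds. Suppose that it is not reduced, and let $\pi$ be the partition into the classes of the equivalence relation $e_x-e_y\in U$. By \eqref{eq:inv}, $\pi$ is invariant and all $\bb_i$ respect it.

Let $e_x-e_y=\sum_K\alpha_K\one_K$. Summing all coordinates gives $\sum_K\alpha_K=0$. A color class $B$ of an $r$-coloring meets each $r$-clique exactly once, so summing the coordinates in $B$ gives $\one_B(x)-\one_B(y)=\sum_K\alpha_K=0$. Thus adjacent vertices lie in different blocks. Hence $\pi$ is nontrivial, and no word sends the two ends of an edge into one block. So $\Ev_\pi$ holds.
\end{proof}

Now let $G$ be transitive. A uniformly random $K\in\K$ then contains each vertex with probability $r/n$. For a color class $B$ we obtain $1=\EE|K\cap B|=r|B|/n$, and hence the known fact \cite{Neu09} that
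\begin{equation}\label{eq:divides}
k:=n/r\ \text{ is an integer}.
\end{equation}
In prime degree, therefore, only the complete graph is admissible, and the automaton fails to synchronize only when all its letters are permutations.

An invariant partition $\pi$ with $d$ blocks has all blocks of size $n/d$. So $\bb$ induces any prescribed mapping of the blocks with probability $d^{-n}$, and by the previous paragraph
\begin{equation}\label{eq:primeblocks}
\prob{\Ev_\pi}=(d!/d^n)^t\qquad\text{if $d$ is prime}.
\end{equation}
The theorems rest on the next two lemmas.

\begin{lemma}\label{lem:part}
Let $G$ be transitive, let $n$ be composite, and let $2\le R\le ep$. There are $e^{O(\log^2n)}$ invariant partitions. If $\pi,\pi'$ are nontrivial invariant partitions with $d$ and $d'$ blocks, then each of the following events has probability at most $R^{-n}e^{o(n)}$:
\begin{enumerate}
\item[(a)] $\bb$ respects $\pi$, provided that $d\ge R$;
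\item[(b)] $\bb$ respects $\pi$ and $\pi'$, provided that $d,d'<R$ and the common refinement of $\pi$ and $\pi'$ has at least $R$ blocks;
\item[(c)] $\bb$ is a permutation and respects $\pi$, provided that $d<R$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:red}
Let $G$ be transitive. Then
$$
\sum_\Gamma P(\Gamma)\le(ep)^{-n}e^{o(n)},
$$
where the sum runs over all reduced, non-complete admissible graphs.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:trans}}]
For prime $n$ we have just seen that $F_t(G)=(n!/n^n)^t$. Let $n$ be composite, so that $p\le\sqrt n$. Call a quantity \textit{negligible} if it is at most $(R^{-n}e^{o(n)})^t$. A sum of $e^{o(n)}$ negligible quantities is negligible.

The third alternative in Claim~\ref{claim:three} has probability at most $\sum P(\Gamma)^t\le(\sum P(\Gamma))^t$, which is negligible by Lemma~\ref{lem:red}. By Lemma~\ref{lem:part}(a), the events $\Ev_\pi$ with at least $R$ blocks have negligible total probability. It remains to consider $\Ev_{\rm perm}$ and the events $\Ev_\pi$ with $d<R$ blocks. Since $R\le p^2$, such a $d$ is prime and \eqref{eq:primeblocks} applies.

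For two distinct partitions of this kind, the number of blocks of their common refinement is a proper multiple of $d$ that divides $n$, so it is at least $p^2\ge R$. By Lemma~\ref{lem:part}(b) and (c), all pairwise intersections of the remaining events have negligible probability. The Bonferroni inequalities now give the first formula with the sum restricted to $q<R$. The terms with $q\ge R$ are negligible by Lemma~\ref{lem:part}(a).

For the second formula, note that $R\ge2p$, so negligible quantities are $o((p!/p^n)^t)$. If $p<q<R\le e\sqrt n$, then for large $n$
$$
\frac{q!/q^n}{p!/p^n}\le q^{q-p}e^{-n(q-p)/q}\le n\,e^{-\sqrt n/e}.
$$
There are only $e^{O(\log^2n)}$ invariant partitions, so these terms also contribute $o((p!/p^n)^t)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
By Theorem~\ref{thm:prime} we may assume that $n$ is composite. We repeat the preceding argument with $t=1$ and $R=ep$, writing $\Ev_d$ for the event attached to the partition modulo $d$. A divisor $d$ with $1<d<ep$ is prime or equals $4$. Two distinct such divisors have least common multiple at least $ep$, unless they are $2$ and $4$. So if $4\mid n$ we replace $\Ev_4$ by $\Ev_4\setminus\Ev_2$. This leaves the union unchanged, and all pairwise intersections are again negligible.

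To compute $\prob{\Ev_4\setminus\Ev_2}$, let $\beta$ be a mapping of $\mathbb Z_4$. The automaton $\A_4(\beta)$ fails to synchronize exactly when $\beta$ is an endomorphism of one of the three circulant graphs with an edge: the $4$-cycle, the complete graph and the perfect matching. The endomorphisms of the $4$-cycle are the mappings that permute the residues modulo $2$, and these correspond to $\Ev_2$. The other mappings are the $16$ permutations that do not respect parity, and the $8$ non-permutations with $\beta(x+2)=\beta(x)+2$ and $\beta(0)\equiv\beta(1)\pmod 2$. Thus $\prob{\Ev_4\setminus\Ev_2}=24/4^n=4!/4^n$.

We have obtained the terms with $d<ep$ and the term with $d=n$. Those with $ep\le d<n$ are negligible by Lemma~\ref{lem:part}(a).
\end{proof}

Corollary~\ref{cor:main} follows, because Lemma~\ref{lem:part}(a) with $R=3$ shows that the terms with $3\le d<n$ sum to at most $3^{-n}e^{o(n)}=o(e^{-n})$.

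\section{Counting invariant partitions and admissible graphs}\label{sec:count}

In this section $G$ is a permutation group with $c$ orbits on $\zn$. Only the case $c=1$ is needed before Section~\ref{sec:cycles}.

\begin{prop}\label{prop:part}
There are at most $n^{2c(1+\log_2n)}$ invariant partitions.
\end{prop}
\begin{proof}
For an invariant partition $\pi$ put $\Phi(\pi):=\sum_O(1+\log_2|O|)$, where $O$ runs over the orbits of $G$ on the blocks of $\pi$. In a strictly coarser invariant partition, either two of these orbits are merged or one of them shrinks by a factor of at least $2$. So $\Phi$ drops by at least $1$. For the partition into singletons, $\Phi\le c(1+\log_2n)$. Every invariant partition is reached from the singletons by repeatedly identifying two points and taking the invariant closure. It is therefore generated by at most $c(1+\log_2n)$ pairs of points.
\end{proof}

The \textit{zero-pattern} of a sequence of polynomials at a point is the set of indices of the polynomials that vanish there. We need the following theorem of R\'onyai, Babai and Ganapathy.

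\begin{prop}[\cite{RBG01}]\label{prop:RBG}
A sequence of $N$ polynomials of degree at most $D$ in $\nu$ variables over a field has at most $\binom{ND+\nu}{\nu}$ zero-patterns.
\end{prop}

Using this bound to count the supports of low-rank matrices is a known method; see, for example, \cite{ABGMM}. For $G$-invariant matrices the number of parameters is only proportional to the rank.

\begin{prop}\label{prop:graphs}
For $1\le u\le n$ and $\theta=u/n$, there are at most $(2e/\theta)^{3cu}$ admissible graphs with $\dim U=u$.
\end{prop}
\begin{proof}
The matrix $M:=\sum_{K\in\K}\one_K\one_K^{T}$ has rank $u$ and commutes with $G$. Its nonzero off-diagonal entries are exactly the edges of $\Gamma$. Hence $\Gamma$ is determined by the zeros in $c$ rows of $M$, one from each orbit.

Fix a decomposition $\mathbb C^{\zn}\cong\bigoplus_i S_i\otimes\mathbb C^{m_i}$, where the $S_i$ are pairwise non-isomorphic irreducible representations of $G$, of dimensions $d_i$. By Frobenius reciprocity, each orbit contributes at most $d_i$ to $m_i$, so $m_i\le cd_i$. By Schur's lemma, $M$ corresponds to $\bigoplus_i\mathrm{Id}_{S_i}\otimes M_i$ for some $m_i\times m_i$ matrices $M_i$. Their ranks $a_i$ satisfy $\sum_i a_id_i=u$. There are at most $n$ indices $i$, so there are at most $\binom{n+u}{u}$ possible sequences $(a_i)$.

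Fix such a sequence and write $M_i=X_iY_i$, with $X_i$ of size $m_i\times a_i$ and $Y_i$ of size $a_i\times m_i$. The $cn$ chosen entries of $M$ are then fixed polynomials of degree at most $2$ in $2\sum_i a_im_i\le2cu$ variables. By Proposition~\ref{prop:RBG}, the number of graphs is at most
$$
\binom{n+u}{u}\binom{2cn+2cu}{2cu}\le\left(\frac{e(n+u)}{u}\right)^{(2c+1)u}\le\left(\frac{2e}{\theta}\right)^{3cu}.\qedhere
$$
\end{proof}

The function $\theta\log(2e/\theta)$ is increasing on $(0,1]$ and tends to $0$ with $\theta$. So for bounded $c$ this count is always $e^{O(n)}$, and it is $e^{o(n)}$ when $\theta\to0$.

\section{Proof of Lemma~\ref{lem:part}}\label{sec:lemma1}

The number of invariant partitions is bounded by Proposition~\ref{prop:part}. Since $n$ is composite, $R\le e\sqrt n$.

(a) The probability equals $d^{d-n}$. If $d\le n^{3/4}$, then $d^d=e^{o(n)}$ and $d^{-n}\le R^{-n}$. If $d>n^{3/4}$, then $p\le n/d<n^{1/4}$. As $d\le n/2$, we get $d^{d-n}\le n^{-3n/8}\le(ep)^{-n}$ for large $n$.

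(b) The common refinement is invariant, and $\bb$ respects it. If it is nontrivial, we apply (a). Otherwise it consists of singletons, and $\bb$ is determined by the mappings it induces on $\pi$ and $\pi'$. The probability is then at most $d^d(d')^{d'}n^{-n}\le R^{-n}e^{o(n)}$, because $d,d'<e\sqrt n$.

(c) Put $\ell=n/d$. From $\ell!\le e\sqrt\ell\,(\ell/e)^\ell$ and $p\le d<e\sqrt n$, the probability is
$$
\frac{d!\,(\ell!)^d}{n^n}\le d!\,(e\sqrt\ell)^d\,(ed)^{-n}\le(ep)^{-n}e^{o(n)}.
$$
This proves Lemma~\ref{lem:part}. \qed

\section{Proof of Lemma~\ref{lem:red}}\label{sec:lemma2}

We give three bounds for $P(\Gamma)$. The first comes from linear algebra and excludes large $\theta$. The second is an entropy bound with the exact exponential rate for small $\theta$. Together they leave only the case where $p$, $r$ and $k$ all have order $\sqrt n$, and the third bound removes it.

Let $\Gamma$ be admissible of rank $r$. Choose a set $J\subseteq\zn$ of $u$ coordinates such that the restriction $U\to\mathbb R^J$ is bijective, and put $I:=\zn\setminus J$. Writing $\mathbb R^I$ for the vectors supported on $I$, we have
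\begin{equation}\label{eq:split}
\mathbb R^{\zn}=U\oplus\mathbb R^I,\qquad|I|=n-u .
\end{equation}

\subsection{A linear bound for $P(\Gamma)$}

This bound does not require transitivity.

\begin{claim}\label{claim:linear}
If $\Gamma$ is reduced, then $P(\Gamma)\le n^{-u}$.
\end{claim}
\begin{proof}
Let two endomorphisms $f,g$ agree on $I$. Then $f_*-g_*$ vanishes on $\mathbb R^I$, and it maps $U$ into $U$ by \eqref{eq:inv}. By \eqref{eq:split}, $e_{f(x)}-e_{g(x)}\in U$ for every $x$. Since $\Gamma$ is reduced, $f=g$. Hence $|\End(\Gamma)|\le n^{n-u}$.
\end{proof}

\subsection{Cliques, colorings and entropy}

For the rest of this section $G$ is transitive and $k=n/r$. We write $K$ for a uniformly random member of $\K$, so that $\prob{x\in K}=1/k$ for every $x$. Let $\C$ be the set of $r$-colorings of $\Gamma$.

We write $H$ for Shannon entropy. An indicator with mean $z$ has entropy $h(z)\le z\log(e/z)$. Besides the chain rule and subadditivity, we use the following inequality, whose role in counting graph homomorphisms is well known from \cite{Kah01}.

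\begin{prop}[\textbf{Shearer's inequality} \cite{CGFS}]\label{prop:shearer}
Let $X=(X_x)_{x\in V}$ be a random vector with finitely many values. Let $S$ be a uniformly random member of a finite family of subsets of $V$, repetitions allowed, with $\prob{x\in S}\ge1/k$ for every $x\in V$. Then $H(X)\le k\,\EE_S H(X|_S)$, where the entropy on the right is computed for each fixed $S$.
\end{prop}

\begin{claim}\label{claim:product}
We have $|\End(\Gamma)|\le|\K|^k\,|\C|$.
\end{claim}
\begin{proof}
Fix $f_0\in\C$. For every endomorphism $g$ we have $f_0\circ g\in\C$. So it suffices to show that, for each $f\in\C$, at most $|\K|^k$ endomorphisms satisfy $f_0\circ g=f$. Let $g$ be uniform among them, if there are any. For a fixed clique $K\in\K$ and $x\in K$, the vertex $g(x)$ is the unique vertex of the clique $g(K)$ whose $f_0$-color is $f(x)$. Thus $g|_K$ is determined by the set $g(K)$, and $H(g|_K)\le\log|\K|$. Shearer's inequality gives $H(g)\le k\log|\K|$.
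\end{proof}

\begin{claim}\label{claim:KC}
A clique in $\K$ is determined by its intersection with $J$, and a coloring in $\C$ is determined by its restriction to $I$. Moreover,
\begin{align}
k\log|\K|&\le u\log k+u,\label{eq:K}\\
\log|\C|&\le(n-u)\log r+n\left(-1+\theta+\theta\log\frac1\theta+\frac{1+\log r}{r}\right).\label{eq:C}
\end{align}
\end{claim}
\begin{proof}
The first assertion holds by the choice of $J$. It gives $\log|\K|=H(K\cap J)\le u\,h(1/k)$, which implies \eqref{eq:K}.

Let $f,f'\in\C$ agree on $I$, and fix a color $i$. The vector $\one_{f^{-1}(i)}-\one_{f'^{-1}(i)}$ is orthogonal to $\mathbb R^I$. It is also orthogonal to $U$, since each color class meets each $r$-clique once. By \eqref{eq:split} it is zero, so $f=f'$.

Now let $f$ be uniform in $\C$, and apply Shearer's inequality to $f|_I$ with $S=K\cap I$. The coloring $f$ is injective on $K$, so $f|_{K\cap I}$ takes at most $r!/j!$ values, where $j:=|K\cap J|$. Put $\lambda:=\EE j=u/k=\theta r$. From $\lambda^j/j!\le e^\lambda$ we get $\EE[-\log j!]\le\lambda-\lambda\log\lambda$. Therefore
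$$
\log|\C|\le k\log r!+u-u\log(\theta r).
$$
The estimate $\log r!\le r\log r-r+1+\log r$ yields \eqref{eq:C}.
\end{proof}

Combining Claims~\ref{claim:product} and~\ref{claim:KC} and dividing by $n^n=k^nr^n$, we obtain
\begin{equation}\label{eq:entropy}
\frac1n\log P(\Gamma)\le-(1-\theta)\log k-\theta\log r-1+2\theta+\theta\log\frac1\theta+\frac{1+\log r}{r}.
\end{equation}

\subsection{A stronger bound for intermediate dimensions}

The bounds for $|\K|$ and $|\C|$ cannot both be close to the truth when $\theta$ stays away from $0$ and $1$ and both $r$ and $k$ are large. If one vertex of a random clique helps to predict many of the others, there are few cliques. Otherwise every vertex has many neighbors of almost every color, and there are few colorings.

\begin{claim}\label{claim:middle}
Fix $\delta>0$. If $n$ is sufficiently large, $\delta\le\theta\le1-\delta$ and $r,k\ge n^\delta$, then
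$$
P(\Gamma)\le k^{-(n-u)}\,r^{-u}\,(\log n)^{-\delta n/3}.
$$
\end{claim}
\begin{proof}
Put $w(x,y):=\prob{y\in K\mid x\in K}=k\,\prob{x,y\in K}$. This function is symmetric and $G$-invariant, and $\sum_yw(x,y)=r$. Define
$$
\eta:=(\log n)^{-3},\qquad T(x):=\{y:w(x,y)\ge\eta\},\qquad\rho:=\frac1r\sum_{y\in T(x)}w(x,y).
$$
Then $x\in T(x)$ and $|T(x)|\le r/\eta$. The number $\rho$ does not depend on $x$, and $1/r\le\rho\le1$. By Claim~\ref{claim:product} it is enough to prove
\begin{equation}\label{eq:goal}
k\log|\K|+\log|\C|\le u\log k+(n-u)\log r-\frac\delta3\,n\log\log n .
\end{equation}

\medskip
Case 1: $\rho\ge(\log n)^{-1/2}$. Let $Y$ be a uniformly random vertex of $K$. By symmetry of $w$, for every $x$,
$$
\prob{x\in K\cap T(Y)}=\frac1k\,\prob{Y\in T(x)\mid x\in K}=\frac\rho k .
$$
The clique $K$ is determined by $Y$, $K\cap T(Y)$ and $(K\setminus T(Y))\cap J$. Given $Y$, the second of these is a subset of size at most $r$ of a set of size at most $r/\eta$, so it has at most $(e/\eta)^r$ possible values. Hence
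$$
\log|\K|\le\log n+r\log(e/\eta)+u\,h\left(\frac{1-\rho}{k}\right).
$$
We have $k\,h((1-\rho)/k)\le(1-\rho)\log k+1$ and $k\log n=o(n)$. Multiplying by $k$ gives
$$
k\log|\K|\le u\log k-\rho u\log k+O(n\log\log n).
$$
Here $\rho u\log k\ge\delta^2n(\log n)^{1/2}$. Since $|\C|\le r^{n-u}$ by Claim~\ref{claim:KC}, \eqref{eq:goal} follows.

\medskip
Case 2: $\rho<(\log n)^{-1/2}$. Fix $f\in\C$ and a vertex $x$. Every color class $B$ of $f$ satisfies $\sum_{y\in B}w(x,y)=1$. Call $B$ \textit{sparse} if it contains fewer than $1/(2\eta)$ neighbors of $x$. A vertex $y\notin T(x)$ with $w(x,y)>0$ is a neighbor of $x$ and has $w(x,y)<\eta$. So for sparse $B$, the vertices of $B\cap T(x)$ contribute more than $1/2$ to this sum. There are therefore at most $2\rho r$ sparse classes.

Let $S$ contain each vertex independently with probability $\tau:=2\eta\log n$. Let $L_x$ be the set of colors that $f$ does not use on the neighbors of $x$ in $S$. The color of a class that is not sparse lies in $L_x$ with probability at most $(1-\tau)^{1/(2\eta)}\le1/n$. Thus
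$$
\EE_S|L_x|\le2\rho r+1\le3\rho r .
$$
Now take $f$ uniform in $\C$, independently of $S$. For fixed $S$, the set $L_x$ is a function of $f|_S$ and contains $f(x)$. As $f$ is determined by $f|_I$,
$$
\log|\C|\le H(f|_S)+\sum_{x\in I}H\bigl(f(x)\bigm|f|_S\bigr)\le|S|\log r+\sum_{x\in I}\EE_f\log|L_x| .
$$
Averaging over $S$ and using Jensen's inequality, we get
$$
\log|\C|\le\tau n\log r+(n-u)\log(3\rho r)\le(n-u)\log r-\frac\delta2\,n\log\log n+O(n).
$$
Together with \eqref{eq:K} this gives \eqref{eq:goal}.
\end{proof}

\subsection{Summing over the reduced graphs}

Suppose that Lemma~\ref{lem:red} is false. There are at most $n^2$ pairs $(r,u)$. So there are $\varepsilon>0$ and a sequence of transitive groups, with $n\to\infty$, for which the graphs with some one pair $(r,u)$ contribute at least $(ep)^{-n}e^{\varepsilon n}$ to the sum. By Proposition~\ref{prop:graphs}, one of these graphs satisfies
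\begin{equation}\label{eq:lower}
P(\Gamma)\ge(ep)^{-n}e^{\varepsilon n}(2e/\theta)^{-3u}\ge p^{-n}e^{-O(n)}.
\end{equation}
Since $\Gamma$ is not complete, \eqref{eq:divides} gives $r,k\ge p$, and so $p\le\sqrt n$. Passing to a subsequence, we may assume that $\theta\to\theta_0$.

Claim~\ref{claim:linear} and \eqref{eq:lower} imply $\theta\log n\le\log p+O(1)$, so $\theta_0\le1/2$. Comparing \eqref{eq:entropy} with \eqref{eq:lower} gives
\begin{equation}\label{eq:final}
(1-\theta)\log\frac kp+\theta\log\frac rp\le-\varepsilon+2\theta+\theta\log\frac1\theta+3\theta\log\frac{2e}\theta+\frac{1+\log r}{r}.
\end{equation}
Both terms on the left are non-negative, and the right side is bounded. Hence $k=O(p)=O(\sqrt n)$ and $r=n/k\to\infty$.

If $\theta_0=0$, the right side of \eqref{eq:final} tends to $-\varepsilon$, which is impossible. If $\theta_0>0$, then \eqref{eq:final} also gives $r=O(p)$. Thus $n=O(p^2)$, and eventually $r,k\ge p\ge n^{1/3}$. Claim~\ref{claim:middle} with $\delta=\theta_0/2$ now yields $P(\Gamma)\le p^{-n}(\log n)^{-\delta n/3}$, contradicting \eqref{eq:lower}. This proves Lemma~\ref{lem:red}. \qed

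\begin{remark}\label{rmk:sharp}
The rate in Lemma~\ref{lem:red} is optimal, already for $G=\langle\mathbf a\rangle$ and every composite $n$. The disjoint union of the complete graphs on the residue classes modulo $p$ is admissible and reduced, and for it $P(\Gamma)=p^p((n/p)!)^p/n^n\ge(ep)^{-n}$.
\end{remark}

\section{Permutations with several cycles}\label{sec:cycles}

The authors of \cite{ADGRR} suggested that their theorem should extend to a letter $\mathbf a$ with finitely many cycles of almost equal length. We prove this with an exponentially small failure probability, assuming only that the cycles have linear length.

\begin{thm}\label{thm:cycles}
For every $\delta\in(0,1]$ there is $\gamma>0$ such that, for all sufficiently large $n$, every permutation group $G$ on $\zn$ whose orbits all have size at least $\delta n$ satisfies $F_1(G)\le e^{-\gamma n}$.
\end{thm}

We use the following case of Finner's inequality \cite{Fin92}. Suppose that the event $A_j$ depends only on the independent variables $\bb(x)$ with $x\in S_j$. If weights $\alpha_j>0$ satisfy $\sum_{j:\,x\in S_j}\alpha_j\le1$ for every $x$, then $\prob{\bigcap_jA_j}\le\prod_j\prob{A_j}^{\alpha_j}$.

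\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cycles}}]
The group has $c\le1/\delta$ orbits. The complete graph is reduced. So by Claim~\ref{claim:three}, if the automaton does not synchronize, then $\bb$ respects a nontrivial invariant partition or is an endomorphism of a reduced admissible graph.

Let $\pi$ be a nontrivial invariant partition with $d$ blocks. A block with more than $n/2$ points is fixed by $G$ and so misses an orbit. Hence all blocks have size at most $(1-\delta/2)n$. The blocks with at least two points cover an orbit, so $n-d\ge\delta n/2$. Exposing $\bb$ first at one point of each block, we see that $\bb$ respects $\pi$ with probability at most $(1-\delta/2)^{\delta n/2}$. By Proposition~\ref{prop:part}, the sum over all $\pi$ is exponentially small.

Next let $\Gamma$ be admissible of rank $r$, and fix $K\in\K$. For $g\in G$ let $A_g$ be the event that $\bb$ maps $g(K)$ onto an $r$-clique. Each $r$-clique is a transversal of an $r$-coloring, so $|\K|\le(n/r)^r$ and
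$$
\prob{A_g}=\frac{|\K|\,r!}{n^r}\le\frac{r!}{r^r}\le\left(\frac{r+1}{2r}\right)^r\le\left(\frac34\right)^r .
$$
A given point lies in $g(K)$ for at most a fraction $r/(\delta n)$ of the elements $g$. Finner's inequality with the weights $\delta n/(r|G|)$ gives $P(\Gamma)\le(3/4)^{\delta n}$.

By Proposition~\ref{prop:graphs} and Claim~\ref{claim:linear}, for any $\varepsilon\in(0,1)$ the sum of $P(\Gamma)$ over the reduced graphs is at most
$$
n\,(2e/\varepsilon)^{3c\varepsilon n}(3/4)^{\delta n}+n\,(2e)^{3cn}\,n^{-\varepsilon n},
$$
where the two terms account for $\theta\le\varepsilon$ and $\theta>\varepsilon$. This is exponentially small once $\varepsilon$ is small enough in terms of $\delta$.
\end{proof}

\section{Future work}\label{sec:future}

The following questions are not answered here.
\begin{itemize}
\item What is the next term in Theorem~\ref{thm:main}? Both the graph in Remark~\ref{rmk:sharp} and the overlap in Lemma~\ref{lem:part}(c) contribute at the scale $(ep)^{-n}$, with opposite signs.
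\item What is the best exponent in Theorem~\ref{thm:cycles}, as a function of the cycle lengths? Which permutations with many short cycles still synchronize with high probability together with a random mapping? Proposition~\ref{prop:graphs} is too weak when the number of orbits is large.
\item How long is the shortest reset word of a typical circular automaton? Our argument counts obstructions and does not produce reset words.
\end{itemize}

\end{document}
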